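\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mdframed}
\usepackage{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\hP}{\widehat P}
\newcommand{\bP}{\bar P}
\newcommand{\bH}{\bar H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tO}{\widetilde O}

\title{Root-$n$ inference at every horizon for off-policy evaluation using nearest-neighbor matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nearest-neighbor matching evaluates a sequential decision policy by chaining together recorded transitions, without fitting a model for the dynamics. The method is known to be consistent when the number of matches grows, but its limiting distribution has remained unknown. We derive this distribution for a fixed number $M$ of matches, with independent transitions from a uniformly ergodic Markov decision process with continuous states. For every $M\ge2$, the estimated mean rewards satisfy a root-$n$ central limit theorem uniformly over all future times. Finite-horizon, discounted, and long-run average values are therefore covered simultaneously. The limiting variance is an explicit series that accounts for repeated use of the same transitions, and we give a consistent estimator of it. Under smoothness conditions, no bias correction is needed in up to three dimensions; in higher dimensions, a regression correction with a sufficiently accurate pilot gives the same limit. Two matches are necessary. With one match, a deterministic policy, and noisy rewards, the error for the long-run average can be no smaller than order $n^{-1/4}$. For a scalar state, a deterministic policy, and constant residual variance, the variance at discount factor $\gamma$ is $(2M+1)/\{2(M-\gamma^2)\}$ times the efficiency bound.
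\end{abstract}

\section{Introduction}\label{introduction}

Off-policy evaluation uses data collected under one decision rule to estimate the reward of another. A simple approach is to impute the missing trajectories by matching. From the current state, one chooses the action prescribed by the target policy, selects one of the $M$ nearest recorded transitions with that action, copies this donor's reward and next state, and repeats. Procedures of this kind are used in hydrology \citep{lall}, reinforcement learning \citep{ormoneitsen,fonteneau}, and stochastic control \citep{giegrich}. They require neither a model for the dynamics nor knowledge of the policy that generated the data.

For a single decision, matching is well understood. \citet{abadie2006} proved asymptotic normality with fixed $M$ after removal of a conditional bias, and \citet{abadie2011} showed how to correct that bias. \citet{chenhan} calculated the limiting variance in every dimension, \citet{viel} obtained second-order bias bounds that allow for boundaries, and \citet{lin} established efficiency when $M$ diverges. \citet{blackwell} extended matching to a fixed number of treatment periods.

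Two further difficulties arise when one pool of donors is used over a long horizon. First, a donor's weight depends on the observed next states of the other donors, which are also the outcomes being averaged. One can no longer condition on the weights and obtain a sum of independent centered errors. Second, reuse accumulates. Two imputed trajectories that select the same donor receive the same next state and may then select the same donor again. Every sufficiently long trajectory also revisits its own donors.

Existing results do not describe the resulting sampling distribution. \citet{ormoneitsen} and \citet{ormoneitglynn} proved consistency of local averaging for discounted and average-cost problems, with neighborhoods containing a growing number of observations. \citet{shah} obtained nonparametric rates for nearest-neighbor Q-learning. \citet{fonteneau} bounded the finite-horizon bias and variance of matching without replacement. The closest work is that of \citet{giegrich}, who studied matching with replacement from episodic data. They proved consistency at a fixed horizon when $M\to\infty$ and observed in experiments that the standard deviation decreases roughly as $n^{-1/2}$. To our knowledge, neither this rate nor a limit distribution has been proved, even for independent transitions. Root-$n$ inference is available for other estimators, which rely on consistent estimates of a value function or a density ratio \citep{kallus,liao2021,liao2022}. Matching with fixed $M$ need not estimate either function consistently.

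We resolve the question for independent transitions from a uniformly ergodic process. Any fixed $M\ge2$ gives a Gaussian limit at rate $n^{-1/2}$, with no restriction relating the horizon to the sample size, and $M=1$ does not. We also calculate and estimate the variance and bound the bias. The proof groups pairs of imputed trajectories by the donors they share, which gives their second moments with error of order $n^{-2}$ up to logarithmic factors. This one calculation yields both the variance and the mixing of the imputed chain. Revealing a sparse random graph along independent walks, and controlling neighborhoods with at most one coincidence, are techniques from \citet{bordenave}; see also \citet{addario} for stationary distributions of graphs with fixed out-degree.

Section~\ref{setting} defines the data, the estimator, and the assumptions. Section~\ref{results} states the results, Section~\ref{implementation} describes the computation, and Section~\ref{example} evaluates the variance in an example. Section~\ref{discussion} considers limitations. All proofs are in the appendix.

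\section{Policy evaluation with matched transitions}\label{setting}

\subsection{Data structure and notation}
States lie in $[0,1]^d$ and actions in a finite set $\mathcal A$. The data are $n$ independent copies $O_i=(Z_i,R_i,S_i')$ of a transition, where $Z_i=(S_i,A_i)$ is the state--action pair, $R_i$ the reward, and $S_i'$ the next state. We call $Z_1,\ldots,Z_n$ the design. Let $f$ be the density of $Z$, let $p(x\mid z)$ be the conditional density of $S'$, and let $r(z)=E(R\mid Z=z)$. All three are unknown. Integrals over $z$ include summation over actions, and $\osc g=\sup g-\inf g$.

The target policy $\pi(a\mid x)$ and the initial state density $\nu$ are specified by the analyst. For a function $g$ of state and action, define
\[
\Pi g(x)=\sum_a\pi(a\mid x)g(x,a),\qquad
Pg(z)=\int p(x\mid z)\,\Pi g(x)\,dx .
\]
Let $\mu_t$ be the state density at time $t$ under $\pi$, with $\mu_0=\nu$. The mean reward at time $t$ and the normalized discounted value are
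\[
\theta_t=\int\mu_t\,\Pi r,\qquad
v_\gamma=(1-\gamma)\sum_{t\ge0}\gamma^t\theta_t .
\]
Throughout, an average of the form $(1-\gamma)\sum_t\gamma^t(\cdot)$ is defined at $\gamma=1$ by its limit as $\gamma\uparrow1$. Thus $v_1$ is the long-run average reward.

\subsection{Point estimation using matching}
Let $\cJ(x,a)$ index the $M$ states $S_j$ nearest to $x$ in Euclidean distance among records with $A_j=a$, with ties broken by index. At state $x$, donor $j$ is selected with probability
\[
k_j(x)=\frac{\pi(A_j\mid x)}{M}\,\mathbf 1\{j\in\cJ(x,A_j)\}.
\]
If some action has fewer than $M$ records, an event of exponentially small probability, set all $k_j=0$. The successive donors form a Markov chain on $\{1,\ldots,n\}$ with initial row vector and transition matrix
\[
\alpha_j=\int\nu(x)k_j(x)\,dx,\qquad \hP_{ij}=k_j(S_i').
\]
Writing $\mathbf R=(R_1,\ldots,R_n)^\top$, the matching estimators are
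\[
\hat\theta_t=\alpha\hP^t\mathbf R,\qquad
\hat v_\gamma=\sum_j\hat w_jR_j,\qquad
\hat w=(1-\gamma)\sum_{t\ge0}\gamma^t\alpha\hP^t .
\]
These are the limits of the resampling estimates as the number of imputed trajectories increases. The weight $\hat w_j$ totals the use of donor $j$ over all trajectories and times.

Let $\bP$ and $\bar r$ be the conditional means of $\hP$ and $\mathbf R$ given the design. The bias due to inexact matches is
\[
B_t=\alpha\bP^t\bar r-\theta_t,\qquad B(\gamma)=(1-\gamma)\sum_{t\ge0}\gamma^tB_t .
\]

\subsection{Regularity conditions and the efficiency bound}
We use the following conditions.
\begin{itemize}
\item[(C1)] The density $f$ is continuous and positive on $[0,1]^d\times\mathcal A$, and $\nu$, $p$, and $R$ are bounded.
\item[(C2)] For some $\rho<1$, $\frac12\int|p(x\mid z)-p(x\mid z')|\,dx\le\rho$ for all $z,z'$.
\item[(C3)] The functions $r(s,a)$ and $p(x\mid s,a)$ are Lipschitz in $s$, uniformly in $x$. The functions $E(R^2\mid Z=z)$ and $E\{Rg(S')\mid Z=z\}$ are continuous in $z$ for every bounded measurable $g$.
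\item[(C4)] The gradients of $r(s,a)$ and $p(x\mid s,a)$ in $s$ exist and are Lipschitz in $s$, uniformly in $x$. The functions $\nu$, $\pi(a\mid\cdot)$, and $p(\cdot\mid z)$ have uniformly bounded variation on the cube.
\end{itemize}
Condition (C4) is used only for the bias. Bounded variation means that the distributional gradient is a finite measure, so deterministic policies with polyhedral decision regions are allowed.

By (C2), $\mu_t$ and $\theta_t$ converge geometrically. For $\gamma\in[0,1]$, define the occupancy density, the centered action-value function, and the residual variance by
\[
\omega_\gamma(x,a)=\pi(a\mid x)(1-\gamma)\sum_{t\ge0}\gamma^t\mu_t(x),\qquad
Q_\gamma=\sum_{u\ge0}\gamma^u(P^ur-v_1),
\]
\[
\sigma_\gamma^2(z)=\Var\{R+\gamma\Pi Q_\gamma(S')\mid Z=z\}.
\]
Our benchmark is the semiparametric efficiency bound $V_{\mathrm{eff}}(\gamma)=\int\omega_\gamma^2\sigma_\gamma^2/f$; see \citet{kallus} for discounted values and \citet{liao2022} for average rewards.

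\section{Large-sample inference with a fixed number of matches}\label{results}

\subsection{Asymptotic normality at every horizon}
The variance involves one operator and one constant. Let
\[
P_2g(z)=\int p(x\mid z)\sum_a\pi(a\mid x)^2g(x,a)\,dx ,
\]
which equals $Pg$ for a deterministic policy. For a unit-rate Poisson process in $\mathbb R^d$, let $\kappa(y)$ be the expected number of points that are among the $M$ nearest to both $0$ and $y$. Define $c_{M,d}=M^{-2}\int\kappa(y)\,dy$ and
\begin{equation}\label{variance}
V_M(\gamma)=c_{M,d}\sum_{k\ge0}\Bigl(\frac{\gamma^2}{M}\Bigr)^k
\int\frac{\omega_\gamma(z)^2}{f(z)}\,P_2^k\sigma_\gamma^2(z)\,dz .
\end{equation}
Let $\mathbf c$ be the space of convergent real sequences with the supremum norm.

\begin{theorem}\label{main}
Assume (C1)--(C3) and fix $M\ge2$. With probability tending to one, the sequence
\[
G^n=\bigl\{\sqrt n\,(\hat\theta_t-\theta_t-B_t)\bigr\}_{t\ge0}
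\]
belongs to $\mathbf c$. Set to zero otherwise, it converges in distribution in $\mathbf c$ to a centered Gaussian sequence. For every sequence $\gamma_n\to\gamma$ in $[0,1]$,
\[
\sqrt n\,\{\hat v_{\gamma_n}-v_{\gamma_n}-B(\gamma_n)\}\longrightarrow_d N\{0,V_M(\gamma)\}.
\]
For every $H_n\to\infty$, the finite-horizon average $H_n^{-1}\sum_{t<H_n}G^n_t$ converges to $N\{0,V_M(1)\}$.
\end{theorem}

The horizon may exceed $n$, in which case every imputed trajectory must reuse donors. Formula~\eqref{variance} has three components.

\medskip
\noindent\textit{Component 1: rewards and transitions.}\enskip The integral with $k=0$ is $V_{\mathrm{eff}}(\gamma)$.

\medskip
\noindent\textit{Component 2: unequal catchment areas.}\enskip The catchment area of a donor is the set of states for which it is a match. In the Poisson process its volume has mean $M$ and second moment $M^2c_{M,d}$. This is the constant that appears in one-step matching, and $c_{M,1}=1+1/(2M)$ \citep{abadie2006,chenhan}.

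\medskip
\noindent\textit{Component 3: consecutive shared donors.}\enskip The term with index $k\ge1$ comes from two trajectories that meet at a donor and stay together for $k$ further steps. Each further step contributes a factor of at most $\gamma^2/M$. The series is therefore bounded uniformly in $\gamma$ when $M\ge2$.

\subsection{Bias from inexact matches}
Given a pilot estimate $\widetilde Q$ of $Q_\gamma$, the sequential analogue of the correction of \citet{abadie2011} is
\[
\widetilde R_j=R_j+\gamma\Pi\widetilde Q(S_j')-\widetilde Q(Z_j),\qquad
\hat v^{\mathrm{bc}}_\gamma=(1-\gamma)\int\nu\,\Pi\widetilde Q+\sum_j\hat w_j\widetilde R_j .
\]
It has the doubly robust form of \citet{kallus}, with matching weights in place of an estimated density ratio. Write $\|g\|_{(2)}$ for the supremum norm plus the Lipschitz constant of $\nabla_sg(s,a)$, maximized over $a$.

\begin{theorem}\label{bias}
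Under (C1)--(C3), $\sup_t|B_t|=O_p\{(\log n/n)^{1/d}\}$. Under (C1)--(C4),
\[
\sup_t|B_t|=O_p\{(\log n/n)^{2/d}\},
\]
so the bias terms in Theorem~\ref{main} can be omitted when $d\le3$.

For any $d$, assume (C1)--(C4) and fix $M\ge2$ and $\gamma\in[0,1]$. Suppose that $\widetilde Q$ is independent of $O_1,\ldots,O_n$, that $\|\widetilde Q-Q_\gamma\|_\infty=o_p(1)$, and that $(\log n/n)^{2/d}\|\widetilde Q-Q_\gamma\|_{(2)}=o_p(n^{-1/2})$. Then $\sqrt n(\hat v_\gamma^{\mathrm{bc}}-v_\gamma)\to_dN\{0,V_M(\gamma)\}$.
\end{theorem}

\subsection{Variance estimation}
The series in \eqref{variance} need not be estimated term by term. We total all uses of each donor before squaring, as is done for one-step matching and imputation \citep{abadie2006,yu}:
\begin{equation}\label{estimator}
\widehat V=n\sum_{j=1}^n\hat w_j^2\Bigl(\widetilde R_j-\frac1n\sum_{i=1}^n\widetilde R_i\Bigr)^2 .
\end{equation}

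\begin{theorem}\label{varest}
Assume (C1)--(C3) and fix $M\ge2$ and $\gamma\in[0,1]$. If $\osc(\widetilde Q-Q_\gamma)=o_p(1)$, then $\widehat V\to_pV_M(\gamma)$. The pilot may be computed from the same data, and such a pilot exists under (C1)--(C3).
\end{theorem}

\subsection{Matching with a single donor}
With one match and a deterministic policy, trajectories that meet never separate. The long-run estimate then uses only donors on the cycles of a random mapping. For a uniform random mapping there are of order $\sqrt n$ cyclic points \citep{harris}, and the same upper bound holds here.

\begin{theorem}\label{one}
Assume (C1)--(C3) and let $M=1$. For fixed $\gamma<1$,
\[
\sqrt n\{\hat v_\gamma-v_\gamma-B(\gamma)\}\longrightarrow_dN\{0,V_1(\gamma)\}.
\]
Suppose also that $\pi$ is deterministic and that $p$ and $\Var(R\mid Z,S')$ are bounded away from zero. Then there is $c>0$ such that, for every centering $\zeta_n$ that is a function of the design,
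\[
\liminf_{n\to\infty}\Pr\bigl(|\hat v_1-\zeta_n|\ge cn^{-1/4}\bigr)\ge c .
\]
\end{theorem}

\section{Implementation}\label{implementation}
The matrix $\hP$ has at most $M|\mathcal A|$ nonzero entries in each row. The point estimate and its standard error use the same sparse linear system.

\begin{mdframed}
\noindent\textbf{Algorithm 1: Policy value and confidence interval by matching}\par\smallskip\hrule\smallskip
\noindent\textbf{Input:} Transitions $O_1,\ldots,O_n$; policy $\pi$; density $\nu$; $\gamma\in[0,1]$; $M\ge2$.\par
\noindent\textbf{Step 1 (Match).} Find $\cJ(S_i',a)$ for all $i$ and $a$, and form $\hP$ and $\alpha$.\par
\noindent\textbf{Step 2 (Weight).} Solve $\hat w=(1-\gamma)\alpha+\gamma\hat w\hP$ with $\sum_j\hat w_j=1$, and set $\hat v_\gamma=\sum_j\hat w_jR_j$.\par
\noindent\textbf{Step 3 (Variance).} Obtain a pilot $\widetilde Q$, for example on a coarse grid as in Appendix~\ref{app-rest}, and calculate \eqref{estimator}.\par
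\noindent\textbf{Output:} $\hat v_\gamma\pm1.96(\widehat V/n)^{1/2}$.
\end{mdframed}

For $\gamma=1$, the solution in Step 2 is unique with probability tending to one, by Lemma~\ref{mixing}. Under (C1)--(C4), with $d\le3$ and $V_M(\gamma)>0$, the interval has asymptotic coverage 95\%. For $d\ge4$, the same holds with center $\hat v_\gamma^{\mathrm{bc}}$ under the pilot conditions of Theorem~\ref{bias}.

\section{Variance inflation in an explicit example}\label{example}
Suppose that $\pi$ is deterministic and $\sigma_\gamma^2$ is a positive constant. The latter holds, for instance, if the next state is independent of $Z$ and the reward is $r(Z)$ plus independent noise. Then $P_2\sigma_\gamma^2=\sigma_\gamma^2$, and
\[
\frac{V_M(\gamma)}{V_{\mathrm{eff}}(\gamma)}=\frac{c_{M,d}}{1-\gamma^2/M}.
\]
Table~\ref{table} evaluates this ratio for $d=1$. At $\gamma=0.99$, a second match reduces the variance by a factor of about 30. Reuse still matters for coverage: with $M=2$ and $\gamma=1$, a nominal 95\% interval based on $V_{\mathrm{eff}}$ has limiting coverage of about 78\%.

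\begin{table}[ht]
\centering
\begin{tabular}{rrrrr}
\toprule
$M$ & $\gamma=0$ & $\gamma=0.9$ & $\gamma=0.99$ & $\gamma=1$\\
\midrule
1 & 1.50 & 7.89 & 75.38 & $\infty$\\
2 & 1.25 & 2.10 & 2.45 & 2.50\\
5 & 1.10 & 1.31 & 1.37 & 1.38\\
10 & 1.05 & 1.14 & 1.16 & 1.17\\
\bottomrule
\end{tabular}
\caption{Limiting variance divided by the efficiency bound for $d=1$, calculated from $(2M+1)/\{2(M-\gamma^2)\}$.}
\label{table}
\end{table}

\section{Discussion}\label{discussion}
Chained matching does not need a growing neighborhood to estimate a policy value. Two matches let trajectories separate quickly enough that the effect of shared donors is summable over time. This gives root-$n$ normality for all horizons at once, with a variance that can be estimated from the donor weights.

The results are restricted to independent transitions and finitely many actions. In episodic data, the next state of one record is itself the state of another donor, so the rows of $\hP$ are no longer fresh draws given the design. Our theorems do not cover that sampling scheme and do not subsume the consistency theorem of \citet{giegrich}. We also assume a positive design density and the one-step contraction (C2). The policy is fixed in advance, and we make no claim about a policy optimized on the matched data. Finally, for $d\ge4$, inference for $v_\gamma$ itself relies on a sufficiently accurate pilot, as in one-step matching.

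\appendix
\section{Proofs}

We take $\rho\ge3/4$ without loss of generality. Constants $C,c>0$ may depend on the model and on $M$, and $\tO(\cdot)$ hides powers of $\log n$. Set
\[
b=\frac{\log n}{n},\qquad L=\lceil\log^2n\rceil,\qquad T=2L^2 .
\]
We use the Efron--Stein inequality: the variance of a function of independent variables is at most half the sum of the expected squared changes caused by resampling one variable at a time \citep[Theorem~3.1]{boucheron}.

\subsection{Properties of the design}

\paragraph{Matching radius.}
Let $h=(C_0b)^{1/d}$. Let $\mathcal D$ be the event that every ball of radius $h$ centered in the cube contains at least $M$ sample states with each action, and every ball of radius $2h$ contains at most $C\log n$ sample states. For large $C_0$ and $C$, binomial tail bounds on a grid give $\Pr(\mathcal D^c)=O(n^{-10})$. On $\mathcal D$, $k_j(x)=0$ unless $|x-S_j|\le h$.

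Define $\bar k_j=\int k_j$, $\Lambda_n=n\sum_j\bar k_j^2$, and $\bH_{ij}=\int p(x\mid Z_i)k_j(x)^2\,dx$, the conditional mean of $\hP_{ij}^2$. On $\mathcal D$,
\begin{equation}\label{entries}
\alpha_j,\ \bP_{ij}\le C\bar k_j\le Cb,\qquad \bH_{ij}\le\bP_{ij}/M .
\end{equation}
The rows of $\bP$ are images of the densities $p(\cdot\mid Z_i)$ under one Markov kernel, so any two are within total variation distance $\rho$. Hence $\bP$ has a unique stationary vector $\lambda$. For every probability vector $\beta$ and every vector $g$,
\begin{equation}\label{contraction}
\|\beta\bP^t-\lambda\|_1\le2\rho^t,\qquad\osc(\bP^tg)\le\rho^t\osc g .
\end{equation}

\paragraph{Catchment areas.}
For bounded measurable $u,u'$ and continuous $g$, we claim that
\begin{equation}\label{catchment}
n\sum_j\Bigl(\int uk_j\Bigr)\Bigl(\int u'k_j\Bigr)g(Z_j)\longrightarrow_p
c_{M,d}\int\frac{uu'\pi^2g}{f}.
\end{equation}
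In particular, $\Lambda_n$ converges in probability to a constant. This is a version of the second-moment calculation of \citet{chenhan}, which we need for discontinuous weights.

Fix $a$, and put $U=u\pi(a\mid\cdot)$ and $U'=u'\pi(a\mid\cdot)$, extended by zero outside the cube. With $x'=x+n^{-1/d}y$, the terms with $A_j=a$ sum to
\[
M^{-2}\iint U(x)U'(x')\sum_{j\in\cJ(x,a)\cap\cJ(x',a)}g(Z_j)\,dy\,dx .
\]
Near an interior point $x$, the rescaled states with action $a$ converge to a Poisson process with intensity $f(x,a)$. The expectation of the inner sum therefore tends to $g(x,a)\kappa\{f(x,a)^{1/d}y\}$. For $x,x'$ in the cube it is bounded by $C\exp(-c|y|^d)$, because a common match forces one of the open balls of radius $|x-x'|/2$ about $x$ and $x'$ to contain fewer than $M$ such states. Continuity of translation in $L^1$ lets us replace $U'(x')$ by $U'(x)$. Dominated convergence gives convergence of the mean in \eqref{catchment}.

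Now resample one $Z_i$. If both designs satisfy $\mathcal D$, only donors within $2h$ of the old or new state are affected. There are $O(\log n)$ of them, and each contributes $O(nb^2)$. For arbitrary designs the statistic is $O(n)$. By the Efron--Stein inequality its variance is $\tO(n^{-1})$, which proves \eqref{catchment}.

\subsection{Pairs of imputed trajectories}\label{app-pairs}
In this subsection and the next, probabilities are conditional on a design in $\mathcal D$, and all bounds are uniform over such designs. The pairs $(R_i,S_i')$, and hence the rows of $\hP$, are independent.

\paragraph{Exposing donors.}
We call the indices $1,\ldots,n$ vertices. Exposing vertex $i$ means revealing $(R_i,S_i')$. Its \emph{location} is $S_i'$, and its \emph{children} are the $j$ with $\hP_{ij}>0$. Each walk is preceded by an extra node, its \emph{root}. A walk with initial law $\alpha$ has its own root, whose location $S$ is drawn independently from $\nu$ and whose transition weights are $k_j(S)$. A walk started at a fixed vertex $x$ has a root with location $S_x$ and only child $x$; such a root is always exposed first. In all cases, each child $j$ has $S_j$ within $h$ of its parent's location.

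An \emph{exploration} exposes distinct nodes one at a time. Each is a root or a child of a previously exposed node, chosen without looking at unexposed data. An exposure is a \emph{collision} if its location is within $4h$ of an earlier location. Since $p$ and $\nu$ are bounded, each of $N$ exposures is a collision with conditional probability at most $CNb$. Call an exploration \emph{clean} if it has at most one collision. For an exploration of at most $N$ nodes,
\begin{equation}\label{clean}
\Pr(\text{not clean})\le CN^4b^2 .
\end{equation}

\begin{lemma}\label{structure}
A clean exploration has the following properties. Walks include their roots and use only edges leaving exposed nodes.
\begin{itemize}
\item[(i)] At most one pair of exposed nodes has a common child.
\item[(ii)] At most two walks of a given length lead from a given root to a given vertex.
\item[(iii)] Suppose that two walks either have different roots and intersect, or have the same root and the same endpoint. Suppose also that each contains a node outside the other. Then both are self-avoiding. Their common vertices form one common segment, together with a common initial segment if the root is shared.
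\item[(iv)] Two walks with different roots cannot both repeat a vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Nodes with a common child have locations within $2h$, so the later one is the collision. Two different earlier partners of that node would be within $4h$ of each other, giving a second collision. This proves (i). Call the pair, if it exists, exceptional. Write it as $i^\circ,i^*$ in order of exposure, and let $\mathcal C$ be its set of common children.

For (ii), trace a walk backward. The step is forced except at $\mathcal C$, where the choices are $i^\circ$ and $i^*$. A vertex exposed no later than $i^\circ$ has a parent exposed before $i^\circ$, so by (i) it is not in $\mathcal C$. Thus, after choosing $i^\circ$, the backward path is forced all the way to a root. After choosing $i^*$, it is forced until it reaches a root or $\mathcal C$. In the first case there are at most two backward paths in total. In the second, each choice of $i^*$ adds the same positive length, so the total length determines the path.

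For (iii), call the walks $X$ and $Y$. At some step $Y$ enters a vertex of $X$ from a node $u\notin X$. That vertex also has a parent in $X$, so $u$ belongs to the exceptional pair. By symmetry, the other member lies in $X$ and not in $Y$. The first repeated vertex of either walk would have two different parents in that walk, which is now impossible. A common vertex entered from different nodes must be the successor of $u$ in $Y$, so there is exactly one. Every other common vertex has a common predecessor and traces back to this vertex or to a shared root.

For (iv), intersecting walks are self-avoiding by (iii), and disjoint walks cannot both contain the exceptional pair.
\end{proof}

\paragraph{Second moments.}
A \emph{row variable} is a vector $\xi$ whose entry $\xi_i$ is a function of $O_i$ and the design. Products and expectations of row variables are taken entrywise. Write $m^t=\alpha\bP^t$, and define
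\[
\Psi_{s,s'}(\beta;g)=\sum_{k=0}^{s\wedge s'}\sum_j(\beta\bP^{s-k})_j\,m^{s'-k}_j\,(\bH^kg)_j .
\]

\begin{lemma}\label{moments}
Let $s,s'\le T$, let $\beta$ be $\alpha$ or a point mass $\delta_x$, and let $\xi,\xi'$ be row variables bounded by one. Uniformly in these choices,
\begin{equation}\label{diagonal}
E\sum_i(\beta\hP^s)_i(\alpha\hP^{s'})_i\,\xi_i=\Psi_{s,s'}(\beta;E\xi)+\tO(n^{-2}).
\end{equation}
If $E\xi=E\xi'=0$, then
\begin{equation}\label{covariance}
E\{(\alpha\hP^s\xi)(\alpha\hP^{s'}\xi')\}=\Psi_{s,s'}\{\alpha;E(\xi\xi')\}+\tO(n^{-2}).
\end{equation}
If $M\ge2$, then
\begin{equation}\label{forget}
E\|\delta_x\hP^L-\alpha\hP^L\|_2^2=\tO(n^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Given the data, run independent $\hP$-walks $X_0,\ldots,X_s$ and $Y_0,\ldots,Y_{s'}$ from $\beta$ and $\alpha$. Expose the nodes of $X$ and then those of $Y$. By \eqref{clean}, the exploration is clean except with probability $\tO(n^{-2})$.

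The left side of \eqref{diagonal} is $E[\mathbf 1\{X_s=Y_{s'}\}\xi_{X_s}]$. By Lemma~\ref{structure}(iii), up to an error $\tO(n^{-2})$ we may replace this event by the event that the walks are self-avoiding, share their last $k+1$ vertices for some $k$, and are otherwise disjoint. For a fixed pair of such paths, independence of the rows gives a factor $\bP_{ij}$ for each unshared edge, a factor $\bH_{ij}$ for each shared edge, and $E\xi_i$ at the endpoint. Summing these products and the initial weights, without requiring distinct vertices, gives $\Psi_{s,s'}(\beta;E\xi)$.

It remains to bound the terms in which two positions carry the same vertex. Fix $k$, and bound the factor by which $Y$ enters the shared segment by $Cb$. List the positions of $X$ first and then the unshared positions of $Y$. The remaining factors assign the vertices successively according to subprobability vectors. By \eqref{entries}, each of these vectors after the first has entries at most $Cb$. The terms with a repetition thus have total weight at most $CT^2b^2$. Summing over $k$ proves \eqref{diagonal}.

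The left side of \eqref{covariance} is $E(\xi_{X_s}\xi'_{Y_{s'}})$. Path pairs with equal endpoints are covered by \eqref{diagonal}. Suppose that the endpoints differ. If one of them occurs only once in the two paths, its row enters only through a centered factor, and the contribution is zero. Otherwise the exploration is not clean. Indeed, in a clean exploration disjoint paths are excluded by (iv). For intersecting paths, (iii) would put both endpoints in the common segment, making both its last vertex. This proves \eqref{covariance}.

For \eqref{forget}, let $\Psi_\infty=\sum_{k\ge0}\sum_j\lambda_j^2(\bH^k1)_j$. Since $\bH^k1\le2^{-k}$ and $\rho\ge3/4$, \eqref{contraction} gives $\Psi_{L,L}(\beta;1)=\Psi_\infty+O(\rho^L)$ for both choices of $\beta$. Here $\rho^L$ is smaller than every power of $1/n$. Expanding the square and using \eqref{diagonal}, it suffices to prove
\begin{equation}\label{samestart}
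E\|\delta_x\hP^L\|_2^2\le\Psi_\infty+\tO(n^{-2}).
\end{equation}

The left side is $\Pr(X_L=Y_L)$ for two walks with the same root at $x$. Entries of $\hP$ are at most $1/2$. By Lemma~\ref{structure}(ii), applied to the exploration of $X$, the probability that $Y$ stays among the vertices of $X$ and ends at $X_L$ is at most $2^{1-L}+\tO(n^{-2})$. The same bound holds with the walks exchanged.

In all other clean cases, (iii) applies. The walks agree through some time $l$, move to distinct vertices $j,j'$, and meet $t=L-l-k-1\ge1$ steps later, after which they share $k$ edges. Dropping distinctness, the probability of such pairs is at most
\[
\sum_{l+k\le L-2}\ \sum_{j\ne j'}\chi_l(j,j')\sum_y(\bP^t)_{jy}(\bP^t)_{j'y}(\bH^k1)_y,
\qquad
\chi_l(j,j')=\sum_i(\bH^l)_{xi}E(\hP_{ij}\hP_{ij'}).
\]
The mass $\sum_{j\ne j'}\chi_l(j,j')$ equals $(\bH^l1)_x-(\bH^{l+1}1)_x$. It is at most $2^{-l}$, and its sum over $l$ is at most one. By \eqref{contraction}, the sum over $y$ is at most $\sum_y\lambda_y^2(\bH^k1)_y+C2^{-k}\rho^t$. The whole expression is therefore at most $\Psi_\infty+C\rho^L$, proving \eqref{samestart}.
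\end{proof}

\subsection{Control of long horizons}\label{app-long}
Let $M\ge2$, and let $\mathcal E$ be the event that any two rows of $\hP^{2L}$ are within total variation distance $1/2$.

\paragraph{Mixing of the donor chain.}
The second-moment bound controls all but a few starting vertices, and the chain leaves those vertices quickly.

\begin{lemma}\label{mixing}
$\Pr(\mathcal E)\to1$.
\end{lemma}

\begin{proof}
Call $x$ bad if $\|\delta_x\hP^L-\alpha\hP^L\|_1>1/4$. Since $\|\cdot\|_1^2\le n\|\cdot\|_2^2$, \eqref{forget} shows that the expected number of bad vertices is $\tO(1)$. With probability tending to one, their number is at most a fixed power of $\log n$.

Let $\ell=\lfloor\log n/\{5\log(M|\mathcal A|)\}\rfloor$. From a fixed vertex $x$, expose all vertices reachable in fewer than $\ell$ steps. There are at most $n^{1/5}$ of them. By \eqref{clean}, the probability that any of these $n$ explorations fails to be clean is $O(n^{9/5}b^2)=o(1)$. If all are clean, Lemma~\ref{structure}(ii) gives $(\hP^\ell)_{xy}\le2^{1-\ell}\le Cn^{-c}$ for all $x,y$.

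On these events, a walk from any vertex is at a bad vertex after $\ell$ steps with probability $o(1)$. Every row of $\hP^{\ell+L}$ is then within $\ell^1$ distance $1/2$ of $\alpha\hP^L$. Any two rows are within total variation distance $1/2$, and this persists at time $2L\ge\ell+L$.
\end{proof}

\paragraph{A maximal inequality.}
Put $m^{-1}=0$. By \eqref{entries} and \eqref{contraction}, $|m_j^{t+1}-m_j^t|\le C\rho^t\bar k_j$ for $t\ge-1$. Let $\xi$ be a centered row variable bounded by one. For $s<T$, \eqref{covariance} gives
\begin{align*}
nE\{\alpha(\hP^{s+1}-\hP^s)\xi\}^2
&=n\sum_{k=0}^{s+1}\sum_j(m_j^{s+1-k}-m_j^{s-k})^2(\bH^kE\xi^2)_j+\tO(n^{-1})\\
&\le C\Lambda_n\rho^{2s}+\tO(n^{-1}),
\end{align*}
where we used $\rho^2>1/2$. By \eqref{diagonal}, the same bound holds for $nE\|\alpha(\hP^{s+1}-\hP^s)\|_2^2$. On $\mathcal E$, the sequence $\alpha\hP^s$ converges, and $\|\alpha\hP^s-\alpha\hP^T\|_1\le2^{1-L}$ for $s\ge T$. Summing the increments up to $T$ gives, for every fixed $K\ge0$,
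\begin{equation}\label{maximal}
E\Bigl[\mathbf 1_{\mathcal E}\sup_{s\ge K}\sqrt n\,\bigl\{|\alpha(\hP^s-\hP^K)\xi|+\|\alpha(\hP^s-\hP^K)\|_2\bigr\}\Bigr]
\le C\Lambda_n^{1/2}\rho^K+o(1),
\end{equation}
uniformly in $\xi$. Since $nE(\alpha\xi)^2\le C\Lambda_n$, taking $K=0$ also gives
\begin{equation}\label{supremum}
E\Bigl[\mathbf 1_{\mathcal E}\sup_{s\ge0}\sqrt n\,|\alpha\hP^s\xi|\Bigr]\le C\Lambda_n^{1/2}+o(1).
\end{equation}

\subsection{The Gaussian limit}\label{app-gauss}

\paragraph{Error decomposition.}
Define the centered row variables
\[
\varepsilon^{(0)}=\mathbf R-\bar r,\qquad\varepsilon^{(u)}=(\hP-\bP)\bP^{u-1}\bar r\quad(u\ge1).
\]
By \eqref{contraction}, $|\varepsilon_i^{(u)}|\le C\rho^u\|R\|_\infty$. Telescoping $\hP^t-\bP^t$ gives
\begin{equation}\label{decomposition}
G_t^n=\sum_{u=0}^tW(t-u,u),\qquad W(s,u)=\sqrt n\,\alpha\hP^s\varepsilon^{(u)} .
\end{equation}
The next two paragraphs concern finitely many $W(s,u)$ and hold for every $M\ge1$.

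\paragraph{Limiting covariances.}
Let $\Pi_ng(x)=\sum_jk_j(x)g(Z_j)$, and identify a function $g$ with the vector of its values at the design. On $\mathcal D$, $\|\Pi_ng-\Pi g\|_\infty$ is at most the modulus of continuity of $g$ at $h$. By (C3), $P$ and $P_2$ map bounded functions to Lipschitz functions. Induction shows that, for fixed $k$ and continuous $g$,
\[
\bP^kg-P^kg\to0,\qquad\bH^kg-M^{-k}P_2^kg\to0,
\]
uniformly over design points. The convergence is also uniform over bounded families with a common Lipschitz constant.

Write $q_u=P^ur$. It follows that $\varepsilon^{(u)}_i-e^{(u)}(O_i)\to0$ uniformly, where
\[
e^{(0)}=R-r(Z),\qquad e^{(u)}=\Pi q_{u-1}(S')-q_u(Z).
\]
The functions $\sigma_{uu'}(z)=E(e^{(u)}e^{(u')}\mid Z=z)$ are continuous by (C3). Moreover, $m_j^t=\int\mu_{t,n}k_j$, where
\[
\mu_{0,n}=\nu,\qquad\mu_{t,n}(x)=\sum_im_i^{t-1}p(x\mid Z_i).
\]
Applying the preceding convergence to the family $p(x\mid\cdot)$ shows that $\mu_{t,n}\to\mu_t$ uniformly. Equations \eqref{covariance} and \eqref{catchment}, with $\Lambda_n=O_p(1)$, now give
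\begin{equation}\label{limitcov}
E\{W(s,u)W(s',u')\mid\text{design}\}\longrightarrow_p
c_{M,d}\sum_{k=0}^{s\wedge s'}M^{-k}\int\frac{\mu_{s-k}\,\mu_{s'-k}\,\pi^2}{f}\,P_2^k\sigma_{uu'} .
\end{equation}

\paragraph{Normality at fixed horizons.}
Condition on a design in $\mathcal D$. A fixed linear combination of the $W(s,u)$ has the form $W=\sqrt n\sum_{s\le K}\alpha\hP^s\xi^{(s)}$, with bounded centered row variables $\xi^{(s)}$. Constants in this paragraph may depend on the combination. We use the characteristic-function form of Stein's method \citep{tikhomirov}.

Expand $W$ as a sum over paths of length at most $K$. Let $W_i$ be the sum over self-avoiding paths ending at $i$, and let $D_i$ be the sum over all paths containing $i$. Then $W-D_i$ does not depend on row $i$, and $W_i$ has mean zero given the other rows. Also, $|W-\sum_iW_i|$ is at most $C\sqrt n$ times the probability, given the data, that a walk of length $K$ from $\alpha$ repeats a vertex. Lemma~\ref{structure}(iv) and \eqref{clean} give
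\[
E\Bigl(W-\sum_iW_i\Bigr)^2=\tO(n^{-1}).
\]

Each entry of $\hP$ is positive with probability at most $Cb$. Outside an event of probability $O(n^{-10})$, every column therefore has at most $C\log n$ positive entries. In that case each vertex lies on $\tO(1)$ paths of positive weight, and each path contributes $O(\sqrt n\,b)$. Thus $|W_i|+|D_i|=\tO(n^{-1/2})$. Both quantities are always $O(\sqrt n)$.

Put $U=\sum_iW_iD_i$. If the column bound holds before and after one row is resampled, only $\tO(1)$ terms of $U$ change, each by $\tO(n^{-1})$. The Efron--Stein inequality gives $\Var U=\tO(n^{-1})$. Since $E\{W_i(W-D_i)\}=0$ and $EW^2=\tO(1)$, we also have $EU=E(W\sum_iW_i)=EW^2+o(1)$.

For $\phi(w)=e^{\mathrm i\tau w}$, Taylor's theorem now gives, locally uniformly in $\tau$,
\begin{align*}
E\{W\phi(W)\}&=\sum_iE[W_i\{\phi(W)-\phi(W-D_i)\}]+o(1)\\
&=E\{U\phi'(W)\}+O\Bigl(\sum_iE|W_i|D_i^2\Bigr)+o(1)
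=EW^2\,E\phi'(W)+o(1).
\end{align*}
The characteristic function $\psi$ of $W$ thus satisfies $\psi'(\tau)=-\tau EW^2\psi(\tau)+o(1)$. Integrating gives $\psi(\tau)=\exp(-\tau^2EW^2/2)+o(1)$. Averaging over designs shows that the finite-dimensional distributions of $W(s,u)$ converge to those of a centered Gaussian array with covariance \eqref{limitcov}.

\paragraph{Proof of Theorem~\ref{main}.}
On $\mathcal D\cap\mathcal E$, the sequence $G^n$ converges. Define its truncation
\[
G_t^{n,K}=\sum_{u\le t\wedge K}W\{(t-u)\wedge K,u\}.
\]
This is a fixed linear map from finitely many $W(s,u)$ into $\mathbf c$. It converges in distribution to the same function $G^K$ of the Gaussian array. Apply \eqref{maximal} to the terms of \eqref{decomposition} with $u\le K$, and \eqref{supremum} to those with $u>K$. Since $|\varepsilon^{(u)}_i|\le C\rho^u$ and $\Lambda_n$ converges in probability,
\[
\limsup_n\Pr\bigl(\|G^n-G^{n,K}\|_\infty>\eta\bigr)\le C\rho^K/\eta\qquad(\eta>0).
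\]
Applying this bound to two truncations shows that $G^K$ is Cauchy in probability in $\mathbf c$. Its limit $G$ is centered Gaussian, and the same bound gives $G^n\to_dG$.

The discounted average of $G^{n,K}$ is $\sum_{s,u\le K}g_s\gamma^uW(s,u)$, where $g_s=(1-\gamma)\gamma^s$ for $s<K$ and $g_K=\gamma^K$. This includes $\gamma=1$. By \eqref{limitcov}, its limiting variance is
\begin{equation}\label{truncated}
c_{M,d}\sum_{k\le K}M^{-k}\int\frac{\pi^2}{f}\Bigl(\sum_{s=k}^Kg_s\mu_{s-k}\Bigr)^2P_2^k\Bigl(\sum_{u,u'\le K}\gamma^{u+u'}\sigma_{uu'}\Bigr).
\end{equation}
As $K\to\infty$, $\pi\sum_{s=k}^Kg_s\mu_{s-k}\to\gamma^k\omega_\gamma$ uniformly for each $k$. Also
\[
\sum_{u\ge0}\gamma^ue^{(u)}=R+\gamma\Pi Q_\gamma(S')-Q_\gamma(Z)-v_1,
\]
so the last factor in parentheses in \eqref{truncated} tends uniformly to $\sigma_\gamma^2$. The summands are $O(M^{-k})$, and \eqref{truncated} tends to $V_M(\gamma)$.

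Finally, suppose $x_n\to x$ in $\mathbf c$. Then the $\gamma_n$-discounted average of $x_n$ tends to the $\gamma$-discounted average of $x$, and the mean of the first $H_n$ entries of $x_n$ tends to $\lim_tx_t$. The extended continuous mapping theorem completes the proof.\qed

\subsection{Bias, variance estimation, and a single match}\label{app-rest}

\paragraph{Proof of Theorem~\ref{bias}: the bias bounds.}
Work on $\mathcal D$. We have $m^sq_{t-s}=\int\mu_{s,n}\Pi_nq_{t-s}$ and, for $s\ge1$, $m^{s-1}q_{t-s+1}=\int\mu_{s,n}\Pi q_{t-s}$. Since $\theta_t=\int\nu\,\Pi q_t$, telescoping gives
\begin{equation}\label{biassum}
B_t=\sum_{s=0}^t\int\mu_{s,n}(\Pi_n-\Pi)q_{t-s}.
\end{equation}
Now $q_u-v_1=P(q_{u-1}-v_1)$ and $\|q_{u-1}-v_1\|_\infty\le C\rho^u$. Under (C3), $q_u$ therefore has Lipschitz constant at most $C\rho^u$, which gives $\sup_t|B_t|\le Ch$. Under (C4), the same argument gives $\|q_u\|_{(2)}\le C\rho^u$.

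For the second-order bound, define on $\mathbb R^d$
\[
F_a(x)=\min\Bigl\{\sum_{j\in\cJ(x,a)}|x-S_j|^2,\ Mh^2\Bigr\}.
\]
The sum is a minimum of finitely many quadratics, one for each set of $M$ donors with action $a$. Hence $F_a$ is Lipschitz even where the donor set changes. On the cube it equals the sum, so $\nabla F_a(x)=2\sum_{j\in\cJ(x,a)}(x-S_j)$ almost everywhere there. Taylor's theorem gives
\[
(\Pi_n-\Pi)q(x)=-\frac1{2M}\sum_a\pi(a\mid x)\nabla q(x,a)\cdot\nabla F_a(x)+O(h^2\|q\|_{(2)}).
\]
Each $\mu_{s,n}$ is a mixture of $\nu$ and the densities $p(\cdot\mid z)$. For any such mixture $\mu$, the field $\mu\,\pi(a\mid\cdot)\nabla q(\cdot,a)$ is a product of bounded functions of bounded variation. Extended by zero, it has variation at most $C\|q\|_{(2)}$ on $\mathbb R^d$. Integration by parts and $\|F_a\|_\infty\le Mh^2$ yield
\begin{equation}\label{parts}
\Bigl|\int\mu\,(\Pi_n-\Pi)q\Bigr|\le Ch^2\|q\|_{(2)} .
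\end{equation}
Substitution in \eqref{biassum} gives $\sup_t|B_t|\le Ch^2$, and $\sqrt n\,h^2\to0$ for $d\le3$.

\paragraph{Proof of Theorem~\ref{bias}: the corrected estimator.}
Condition on the pilot, and regard $\widetilde R$ as the reward. Its conditional mean is $v_1+(I-\gamma P)(Q_\gamma-\widetilde Q)$. Its value is therefore $v_\gamma-(1-\gamma)\int\nu\,\Pi\widetilde Q$, and its action-value function is $Q_\gamma-\widetilde Q$ up to a constant. Taking the discounted average of \eqref{biassum}, its bias is $\int\mu\,(\Pi_n-\Pi)(Q_\gamma-\widetilde Q)$, where $\mu$ is the discounted average of the $\mu_{s,n}$. By \eqref{parts}, this is $o_p(n^{-1/2})$.

The remaining error is linear in the reward. Let $R^*=R+\gamma\Pi Q_\gamma(S')-Q_\gamma(Z)$. This reward satisfies (C1)--(C3), has constant conditional mean $v_1$, and has conditional variance $\sigma_\gamma^2$. Theorem~\ref{main} gives it the limit $N\{0,V_M(\gamma)\}$. The reward $\widetilde R-R^*$ is bounded by $2\|\widetilde Q-Q_\gamma\|_\infty$. By \eqref{decomposition} and \eqref{supremum}, its contribution to the remaining error is $o_p(n^{-1/2})$.\qed

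\paragraph{Proof of Theorem~\ref{varest}.}
Let $\xi_j=(R_j^*-v_1)^2$ and $\hat w^K=\sum_{s\le K}g_s\alpha\hP^s$. By \eqref{diagonal} and the argument for \eqref{limitcov}, the conditional mean of $n\sum_j(\hat w_j^K)^2\xi_j$ converges in probability to \eqref{truncated} with $\sigma_\gamma^2$ in the last parentheses. Under the column bound of Appendix~\ref{app-gauss}, resampling one row changes $\tO(1)$ terms, each of size $\tO(n^{-1})$. The statistic is always $O(n)$, so its conditional variance tends to zero.

By \eqref{maximal}, $\sqrt n\|\hat w\|_2=O_p(1)$, and $\sqrt n\|\hat w-\hat w^K\|_2$ tends to zero in probability as $n\to\infty$ and then $K\to\infty$. Hence $n\sum_j\hat w_j^2\xi_j\to_pV_M(\gamma)$. The residuals in \eqref{estimator} are unchanged by adding a constant to $\widetilde Q$, and $n^{-1}\sum_iR_i^*\to_pv_1$. They therefore differ from $R_j^*-v_1$ by $o_p(1)$ uniformly in $j$. This proves $\widehat V\to_pV_M(\gamma)$.

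To construct a pilot, partition the cube into cells of side $\eta$. Average $R_i$, and $\Pi g(S_i')$ for piecewise constant $g$, within each cell--action pair. This defines a finite Markov reward process; let $\widetilde Q$ be its centered action-value function. For fixed $\eta$, its reward and transition operator converge to the $f$-weighted cell averages $r_\eta$ and $P_\eta$ of $r$ and $P$. The operator $P_\eta$ contracts oscillations by $\rho$, so $\widetilde Q$ converges to the corresponding function $Q^\eta$. By (C3), $\|r_\eta-r\|_\infty+\|(P_\eta-P)Q_\gamma\|_\infty\le C\eta$. Subtracting the two Bellman equations gives $\osc(Q^\eta-Q_\gamma)\le C\eta/(1-\rho)$. Letting $\eta$ decrease sufficiently slowly gives the required pilot.\qed

\paragraph{Proof of Theorem~\ref{one}.}
For $M=1$ and $s\le T$, \eqref{covariance} bounds the conditional second moment of $W(s,u)$ by $C\rho^{2u}\{\Lambda_n(s+1)+o(1)\}$. For all $s$, $|W(s,u)|\le C\sqrt n\rho^u$, and $\sqrt n\gamma^T\to0$ for fixed $\gamma<1$. The series $(1-\gamma)\sum_{s,u}\gamma^{s+u}W(s,u)$ can therefore be truncated at $s,u\le K$, with an error that vanishes in probability as $n\to\infty$ and then $K\to\infty$. Normality at fixed horizons and \eqref{limitcov} give the first claim, with the variance series now dominated by $C\gamma^{2k}$.

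For the second claim, $\hP$ is a mapping of $\{1,\ldots,n\}$ into itself. Given a design in $\mathcal D$, its images are independent, with $c\bar k_j\le\bP_{ij}\le C\bar k_j$ and $\sum_j\bar k_j=1$. Follow the mapping from $i$, and let $\tau_i$ be the time of the first repeated vertex. Every step up to $\tau_i$ uses a new row.

Call $j$ large if $\bar k_j\ge1/(2n)$. The large vertices have total $\bar k$-mass at least $1/2$, so each step reaches one with probability at least $c/2$. In expected time $O(\sqrt n)$, the path either repeats or visits $\sqrt n$ distinct large vertices. After that, each step is a repetition with probability at least $c/(2\sqrt n)$. Thus $E\tau_i\le C\sqrt n$. Vertex $i$ lies on a cycle only if the first repeated vertex is $i$, which has probability at most $C\bar k_iE\tau_i$. The expected number of cyclic vertices is therefore at most $C\sqrt n$.

At $\gamma=1$, the probability vector $\hat w$ is supported on cyclic vertices. By the Markov and Cauchy--Schwarz inequalities, $\|\hat w\|_2^2\ge cn^{-1/2}$ with probability at least $1/2$. Now condition on all $(Z_i,S_i')$. The weights are fixed, and the rewards are independent and bounded, with variances bounded below. Hence $\hat v_1-\zeta_n$ has second moment at least $c\|\hat w\|_2^2$, and its fourth moment is at most a constant times the square of its second moment. The Paley--Zygmund inequality gives $|\hat v_1-\zeta_n|\ge c\|\hat w\|_2$ with conditional probability at least $c$.\qed

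\end{document}
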